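\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\oK}{\overline{K}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hk}{\widehat{\kappa}}
\newcommand{\eq}{\mathbf{e}_q}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title[Extinction of critical CSBPs: a short proof]{A short proof of the extinction rate of continuous state branching processes in critical L\'evy environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bansaye, Pardo and Smadi proved that, under Spitzer's condition, the survival probability of a continuous state branching process in a L\'evy environment is asymptotically proportional to the probability that the environment stays above a fixed level. We give a short proof of their theorem. At an independent exponential time, the normalised survival probability is exactly the difference of two monotone quantities, so monotone convergence and Karamata's Tauberian theorem apply. Neither conditioned processes nor exponential functionals are needed. The proof also replaces their power lower bound on the branching mechanism by Grey's condition, which is necessary, and it gives a formula for the limiting constant.
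\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

A critical branching process in random environment survives for a long time essentially when its environment avoids low values. For the discrete model of Smith and Wilkinson \cite{SW}, this principle was turned into exact asymptotics by Kozlov \cite{Koz}, by Geiger and Kersting \cite{GK} and, under Spitzer's condition, by Afanasyev et al.\ \cite{AGKV}.

Continuous state branching processes (CSBPs) in a L\'evy environment were constructed by He et al.\ \cite{HLX} and by Palau and Pardo \cite{PP18}. For a quadratic or stable branching mechanism, the survival probability is an explicit function of an exponential functional of the environment. This led to the extinction rates obtained in \cite{BPS13,BH,LX,PP17,PPS}. General mechanisms offer no such formula. They were treated in the critical regime by Bansaye, Pardo and Smadi \cite{BPS}, and then in the subcritical regimes by Cardona-Tob\'on and Pardo \cite{CP1,CP2}.

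The proof in \cite{BPS}, which is the only one we know for general mechanisms, has three parts. The branching process is first constructed in an environment conditioned to stay positive, and a limit theorem is proved for this conditioning. Environments with a low infimum are then discarded, by means of a power lower bound on the mechanism and a theorem of Patie and Savov \cite{PS} on exponential functionals. Finally, the level of the barrier is sent to infinity.

The aim of this note is to do without these three steps. The survival probability is monotone in time, so it is enough to study its Laplace transform. We cut the path of the environment each time it has gone down by one more unit. The strong Markov property then gives an exact expression for the Laplace transform, in which the limit can be taken by monotone convergence. Two estimates remain: the limit is finite because the population outlives only a few pieces of the path, and it is positive by a first moment bound.

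\subsection{CSBPs in a L\'evy environment}
The model is that of \cite{BPS}. Fix $\gamma\ge0$ and a measure $\mu$ on $(0,\infty)$ such that
\begin{equation}\label{mom}
\int_{(0,\infty)}(\theta\wedge\theta^2)\,\mu(\ud\theta)<\infty .
\end{equation}
The branching mechanism is $\psi(\lambda)=\psi'(0+)\lambda+\psi_0(\lambda)$, where $\psi'(0+)\in\R$ and
\[
\psi_0(\lambda)=\gamma^2\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda\theta}-1+\lambda\theta\big)\mu(\ud\theta),\qquad\lambda\ge0 .
\]
By convexity, the function $\Phi(\lambda):=\psi_0(\lambda)/\lambda$, with $\Phi(0):=0$, is non-decreasing.

Let $(\F_t)_{t\ge0}$ be a filtration satisfying the usual conditions. We take $(\F_t)$-Brownian motions $B^{(b)},B^{(e)}$ and $(\F_t)$-Poisson random measures $N^{(b)},N^{(e)}$, all four independent. The intensities of the latter are $\ud s\,\mu(\ud\theta)\,\ud u$ on $(0,\infty)^3$ and $\ud s\,\pi(\ud y)$ on $(0,\infty)\times\R$, where $\pi$ is a L\'evy measure. A tilde denotes compensation. For $\alpha\in\R$ and $\sigma\ge0$, put
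\[
K_t=\alpha t+\sigma B^{(e)}_t+\int_0^t\!\!\int_{|y|<1}(e^y-1)\widetilde N^{(e)}(\ud s,\ud y)+\int_0^t\!\!\int_{|y|\ge1}(e^y-1)N^{(e)}(\ud s,\ud y).
\]
Under $\P_z$, the process $Z$ is the unique non-negative strong solution \cite{HLX,PP18} of
\[
\begin{split}
Z_t=z&-\psi'(0+)\int_0^tZ_s\,\ud s+\int_0^t\sqrt{2\gamma^2Z_s}\,\ud B^{(b)}_s\\
&+\int_0^t\!\!\int_{(0,\infty)}\!\int_0^{Z_{s-}}\theta\,\widetilde N^{(b)}(\ud s,\ud\theta,\ud u)+\int_0^tZ_{s-}\,\ud K_s .
\end{split}
\]
The state $0$ is absorbing. Hence the extinction time $T:=\inf\{t\ge0:Z_t=0\}$ is a stopping time such that $\{Z_t>0\}=\{T>t\}$.

From now on, the environment means the $(\F_t)$-L\'evy process
\[
\oK_t=\overline\alpha t+\sigma B^{(e)}_t+\int_0^t\!\!\int_{|y|<1}y\,\widetilde N^{(e)}(\ud s,\ud y)+\int_0^t\!\!\int_{|y|\ge1}y\,N^{(e)}(\ud s,\ud y),
\]
where $\overline\alpha=\alpha-\psi'(0+)-\sigma^2/2-\int_{|y|<1}(e^y-1-y)\pi(\ud y)$. We need one further fact about $Z$, namely its quenched Laplace transform (see \cite[Theorem 3.4]{HLX} or \cite{PP18}). For $t,\lambda>0$,
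\begin{equation}\label{quenched}
\E_z\Big[\exp\big\{-\lambda Z_te^{-\oK_t}\big\}\,\Big|\,\oK\Big]=e^{-zv(0)}\qquad\text{a.s.},
\end{equation}
where $v$ is the unique positive, absolutely continuous solution on $[0,t]$ of
\begin{equation}\label{backward}
v'(s)=v(s)\,\Phi\big(e^{-\oK_s}v(s)\big)\quad\text{for a.e. }s,\qquad v(t)=\lambda .
\end{equation}

\subsection{Properties of the L\'evy environment}
We write $\P$ and $\E$ when only the environment is involved, and we set $I_t=\inf_{s\le t}\oK_s$. The law of the environment started from $x$ is denoted by $\P^{(e)}_x$, so that $\P^{(e)}_1(I_t>0)=\P(I_t>-1)$. As in \cite{BPS}, we assume throughout that $\oK$ is not a compound Poisson process and that it satisfies Spitzer's condition:
\begin{equation}\tag{\textbf{H1}}
\lim_{t\to\infty}\frac1t\int_0^t\P(\oK_s\ge0)\,\ud s=\rho\in(0,1).
\end{equation}
In particular $\oK$ oscillates. By \cite[Theorem VI.18]{Ber}, there is a function $\ell$, slowly varying at $\infty$, such that
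\begin{equation}\label{spitzer}
\P^{(e)}_1(I_t>0)\sim\hV(1)\,t^{\rho-1}\ell(t),\qquad\text{as }t\to\infty .
\end{equation}
Here $\hV$ is the renewal function of the descending ladder height process, whose definition is recalled in Section \ref{sec:prelim}.

\subsection{Main result}
We impose two conditions on the branching mechanism. The first is the moment condition of \cite{BPS},
\begin{equation}\tag{\textbf{H2}}
\int^\infty\theta\ln^2(\theta)\,\mu(\ud\theta)<\infty .
\end{equation}
The second is Grey's condition \cite{Grey},
\begin{equation}\tag{\textbf{G}}
\int^\infty\frac{\ud\lambda}{\psi_0(\lambda)}<\infty .
\end{equation}
In place of \textbf{(G)}, the authors of \cite{BPS} assume that, for some $\beta\in(0,1]$ and $C>0$,
\begin{equation}\tag{\textbf{H3}}
\psi_0(\lambda)\ge C\lambda^{1+\beta}\qquad\text{for all }\lambda\ge0 .
\end{equation}
Clearly \textbf{(H3)} implies \textbf{(G)}. Condition \textbf{(G)} cannot be weakened, since without it $\P_z(Z_t>0)=1$ for all $t$ and all $z>0$, by \cite[Theorem 4.1]{HLX}.

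To describe the limiting constant, define the stopping times
\[
\tau_0=0,\qquad\tau_{k+1}=\inf\big\{t\ge\tau_k:\oK_t<\oK_{\tau_k}-1\big\},\qquad k\ge0 .
\]
They are finite because $\oK$ oscillates. Their increments are positive and i.i.d., so $\tau_k\to\infty$, and right-continuity gives $\oK_{\tau_k}\le-k$. Let
\[
\nu:=\#\{k\ge0:\tau_k\le T\},\qquad D:=1+\oK_T-\oK_{\tau_{\nu-1}} .
\]
We shall see that $\nu<\infty$ a.s. Thus $\tau_{\nu-1}\le T<\tau_\nu$, and $D\ge0$ is the height of the environment, at the extinction time, above the next level to be crossed.

\begin{theorem}\label{main}
Suppose that \textbf{\upshape(H1)}, \textbf{\upshape(H2)} and \textbf{\upshape(G)} hold, and let $z>0$. Then $\nu$ and $\hV(D)$ are $\P_z$-integrable, the constant
\[
c(z):=\E_z[\nu]-\frac{\E_z\big[\hV(D)\big]}{\hV(1)}
\]
is strictly positive, and
\[
\P_z(Z_t>0)\sim c(z)\,\P^{(e)}_1(I_t>0)\sim c(z)\hV(1)\,t^{\rho-1}\ell(t),\qquad\text{as }t\to\infty .
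\]
In particular, this holds under \textbf{\upshape(H1)--(H3)}, which is the main theorem of \cite{BPS}.
\end{theorem}

Several ingredients of the proof come from earlier work. Laplace transforms followed by a Tauberian theorem are the classical route to \eqref{spitzer}; see \cite[Chapter VI]{Ber}, and \cite{DW} for random walks. Novikov \cite{Nov} and Elworthy et al.\ \cite{ELY} used this route for the tail of the quadratic variation of a local martingale, and hence for Brownian stopping times. The term $\E_z[\nu]$ comes from a Wald-type identity, in the spirit of Greenwood and Monroe \cite{GM}. Decomposing along the successive minima of the environment is standard in the discrete theory \cite{AGKV,GK,Koz}. Comparisons of \eqref{backward} with Grey's integral appear in \cite{BPS,HLX}. Finally, the bound \eqref{lower} and the Green function estimate in Proposition \ref{nonabs} follow \cite[Section 3.2]{BPS}, which builds on \cite{PP17}; we prove them again, without the change of measure. The contribution of this note is to apply the identity of Lemma \ref{identity} to the extinction time, together with the occupation time bound of Proposition \ref{abs}.

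\subsection{Examples}

{\it a) Brownian environment.} Let $\oK$ be a standard Brownian motion. Then $\hV$ is linear and $\oK_{\tau_k}=-k$, so that $D=\nu+\oK_T$ and $c(z)=-\E_z[\oK_T]$. Under \textbf{(H2)} and \textbf{(G)} we obtain
\[
\P_z(Z_t>0)\sim-\E_z\big[\oK_T\big]\sqrt{\frac{2}{\pi t}},\qquad\text{as }t\to\infty,
\]
in agreement with the formulas of \cite{ELY,Nov}.

\smallskip
{\it b) Mechanisms that do not satisfy} \textbf{(H3)}. Take $\gamma=0$. If $\mu(\ud\theta)=\theta^{-2-a}\ind{\theta<1}\ud\theta$ with $a\in(0,1)$, then $\psi_0(\lambda)$ is of order $\lambda^2$ at $0$ and of order $\lambda^{1+a}$ at $\infty$. If $\mu(\ud\theta)=\theta^{-2}\ln(1/\theta)\ind{\theta<1}\ud\theta$, then $\psi_0(\lambda)$ is of order $\lambda\ln^2\lambda$ at $\infty$. In both cases \textbf{(H3)} fails and Theorem \ref{main} applies.

\medskip
Section \ref{sec:prelim} lists the textbook results that we use. Section \ref{sec:est} contains the two estimates on the branching process, and Section \ref{sec:proof} proves the theorem.

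\section{Preliminaries}\label{sec:prelim}

\subsection{L\'evy processes and fluctuation theory}
The facts in this subsection can be found in \cite[Chapter VI]{Ber}. Let $(\widehat L^{-1},\widehat H)$ be the descending ladder process of $\oK$, which is an unkilled bivariate subordinator, and let $\hk(\cdot,\cdot)$ be its Laplace exponent. For $q,x\ge0$, set
\[
\hV^{(q)}(x):=\E\left[\int_0^\infty e^{-q\widehat L^{-1}_u}\ind{\widehat H_u\le x}\,\ud u\right],\qquad\hV:=\hV^{(0)} .
\]
By monotone convergence,
\begin{equation}\label{mono}
\hV^{(q)}(x)\uparrow\hV(x)\qquad\text{as }q\downarrow0 .
\end{equation}
Let $V$ be the analogue of $\hV$ for the ascending ladder height process. Like all renewal functions of subordinators, $V$ and $\hV$ are finite and positive on $(0,\infty)$, and the associated measures give each interval $[x,x+1]$ a mass at most $V(1)$ and $\hV(1)$, respectively. They are continuous on $(0,\infty)$ because $\oK$ is not compound Poisson.

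Let $\eq$ be an exponential variable with parameter $q>0$, independent of everything else. The Wiener--Hopf formula $\E[e^{\lambda I_{\eq}}]=\hk(q,0)/\hk(q,\lambda)$, $\lambda\ge0$, is equivalent to
\begin{equation}\label{WH}
\P(I_{\eq}\ge-x)=\hk(q,0)\hV^{(q)}(x),\qquad x\ge0 .
\end{equation}
We also use the Green function of the killed process \cite[Theorem VI.20]{Ber}: there is a constant $\mathbf c\in(0,\infty)$ such that, for every measurable $f\ge0$,
\begin{equation}\label{green}
\E\left[\int_0^{\tau_1}f(1+\oK_s)\,\ud s\right]=\mathbf c\int_{[0,\infty)}V(\ud y)\int_{[0,1]}\hV(\ud x)\,f(1+y-x).
\end{equation}

\subsection{Exponential times}
We shall use \eqref{WH} in the following form.

\begin{lemma}\label{markov}
Let $S$ be a finite $(\F_t)$-stopping time, let $X\ge0$ be $\F_S$-measurable, and put $S'=\inf\{t\ge S:\oK_t<\oK_S-X\}$. Then
\[
\P_z\big(S\le\eq<S'\,\big|\,\F_S\big)=\hk(q,0)\,e^{-qS}\,\hV^{(q)}(X).
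\]
\end{lemma}

\begin{proof}
The left-hand side is $e^{-qS}\,\E_z[1-e^{-q(S'-S)}\,|\,\F_S]$. The process $\oK_{S+\cdot}-\oK_S$ is a copy of $\oK$ independent of $\F_S$, and $S'-S$ is its first passage time below $-X$. Hence the last conditional expectation is the function $x\mapsto\P(I_{\eq}\ge-x)$ evaluated at $X$, and \eqref{WH} applies.
\end{proof}

To return to deterministic times, we use Karamata's Tauberian theorem for monotone densities \cite[Section XIII.5, Theorem 4]{Fel}. If $u:[0,\infty)\to[0,1]$ is non-increasing, $\rho\in(0,1)$ and $L$ is slowly varying at $\infty$, then
\begin{equation}\label{tauber}
u(t)\underset{t\to\infty}{\sim}t^{\rho-1}L(t)\quad\Longleftrightarrow\quad\E[u(\eq)]\underset{q\downarrow0}{\sim}\Gamma(\rho)\,q^{1-\rho}L(1/q).
\end{equation}

\section{CSBP in unfavourable and favourable environments}\label{sec:est}

From now on $z>0$ is fixed and the assumptions of Theorem \ref{main} are in force.

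\subsection{Quenched estimates}
By \textbf{(G)}, we have $\psi_0>0$ on $(0,\infty)$, and we can fix $b>0$ such that $\int_b^\infty\ud\lambda/\psi_0(\lambda)<1$. For $t,a\ge0$, let
\[
A_t(a):=\int_0^t\ind{\oK_s\le-a}\,\ud s,\qquad J_t:=\int_0^t\Phi\big(e^{-\oK_s}\big)\,\ud s .
\]

\begin{lemma}\label{bounds}
For $t>0$ and $a\ge0$, almost surely,
\begin{align}
\P_z(T>t\,|\,\oK)&\le zbe^{-a}+\ind{A_t(a)<1},\label{upper}\\
\P_z(T>t\,|\,\oK)&\ge1-\exp\big\{-ze^{-J_t}\big\}.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Let $v$ solve \eqref{backward} and put $w=e^av$. Since $\Phi$ is non-negative and non-decreasing, for a.e.\ $s$,
\[
w'(s)=w(s)\,\Phi\big(e^{-a-\oK_s}w(s)\big)\ge\psi_0(w(s))\ind{\oK_s\le-a}.
\]
Dividing by $\psi_0(w(s))$ and integrating over $[0,t]$, we get $\int_{w(0)}^\infty\ud u/\psi_0(u)\ge A_t(a)$. On $\{A_t(a)\ge1\}$ this forces $w(0)\le b$, so that $1-e^{-zv(0)}\le zbe^{-a}$ for every $\lambda$. Letting $\lambda\to\infty$ in \eqref{quenched} gives \eqref{upper}.

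Now take $\lambda=1$. As $v$ is non-decreasing, we have $v\le1$, and therefore $(\ln v)'(s)\le\Phi(e^{-\oK_s})$. Hence $v(0)\ge e^{-J_t}$. Since $\P_z(Z_t=0\,|\,\oK)\le e^{-zv(0)}$ by \eqref{quenched}, this proves \eqref{lower}.
\end{proof}

\subsection{Absorption}
By \eqref{upper}, the population is unlikely to survive once the environment has spent one unit of time at a low level. This soon happens along the sequence $(\tau_k)$.

\begin{proposition}\label{abs}
We have $\E_z[\nu]<\infty$. In particular, $T<\infty$ a.s.
\end{proposition}

\begin{proof}
If $R>0$ is a finite random time that depends only on $\oK$, then
\begin{equation}\label{random}
\P_z(T>R)\le zbe^{-a}+\P\big(A_R(a)<1\big).
\end{equation}
Indeed, this is immediate from \eqref{upper} when $R$ takes countably many values. In general, apply it to $R_n=2^{-n}\lceil2^nR\rceil$, and note that $A_{R_n}(a)\ge A_R(a)$ and $\{T>R_n\}\uparrow\{T>R\}$.

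Let $\eta_j:=\inf\{s\ge0:|\oK_{\tau_j+s}-\oK_{\tau_j}|>1\}$. Then $0<\eta_j\le\tau_{j+1}-\tau_j$, and the $\eta_j$ are i.i.d.\ by the strong Markov property. Put $r:=\E[e^{-\eta_0}]<1$. On the interval $[\tau_j,\tau_j+\eta_j)$ we have $\oK\le1-j$, so for $k\ge1$,
\[
A_{\tau_{2k+1}}(k)\ge\eta_{k+1}+\dots+\eta_{2k}.
\]
By Markov's inequality, this sum is smaller than $1$ with probability at most $e\,r^k$. Thus \eqref{random}, with $R=\tau_{2k+1}$ and $a=k$, yields
\[
\P_z(\nu>2k+2)\le\P_z(T>\tau_{2k+1})\le zbe^{-k}+e\,r^k .
\]
The right-hand side is summable in $k$, so $\E_z[\nu]<\infty$. Finally, $T<\tau_\nu<\infty$ a.s.
\end{proof}

\subsection{Non-absorption}
For the lower bound, it is enough to consider environments that stay above $-1$.

\begin{proposition}\label{nonabs}
We have $\displaystyle\liminf_{q\downarrow0}\ \P_z(T>\eq)/\hk(q,0)>0$.
\end{proposition}

\begin{proof}
We first check that
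\[
M:=\E\left[\int_0^{\tau_1}\Phi\big(e^{-\oK_s}\big)\hV(1+\oK_s)\,\ud s\right]<\infty .
\]
Apply \eqref{green} and split the integral in $y$ over the intervals $[n,n+1)$. Since $\Phi$ and $\hV$ are non-decreasing and $\hV(n+2)\le(n+2)\hV(1)$, we find
\[
M\le\mathbf c\,V(1)\hV(1)^2\sum_{n\ge0}(n+2)\,\Phi(e^{1-n}).
\]
The inequality $e^{-u}-1+u\le u\wedge u^2$ gives $\Phi(\lambda)\le\gamma^2\lambda+\int\theta\,(1\wedge\lambda\theta)\,\mu(\ud\theta)$. Moreover, the sum $\sum_{n\ge0}(n+2)(1\wedge\theta e^{1-n})$ is $O(\theta)$ for $\theta\le1$, and it is $O(1+\ln^2\theta)$ for $\theta>1$, as one sees by splitting it at $n=1+\ln\theta$. Hence $M<\infty$ by \eqref{mom} and \textbf{(H2)}.

Next, use Lemma \ref{markov} with $S=s$ and $X=(1+\oK_s)^+$, for which $S'=\tau_1$ on $\{s<\tau_1\}$. Together with \eqref{mono}, it gives
\[
\E\big[J_{\eq}\ind{\eq<\tau_1}\big]=\int_0^\infty\E\Big[\Phi\big(e^{-\oK_s}\big)\ind{s\le\eq<\tau_1}\Big]\ud s\le\hk(q,0)\,M .
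\]
We also have $\P(\eq<\tau_1)=\hk(q,0)\hV^{(q)}(1)$. By \eqref{lower} and Markov's inequality, for every $m>0$,
\[
\begin{split}
\P_z(T>\eq)&\ge\big(1-\exp\{-ze^{-m}\}\big)\,\P\big(\eq<\tau_1,\ J_{\eq}\le m\big)\\
&\ge\big(1-\exp\{-ze^{-m}\}\big)\,\hk(q,0)\Big(\hV^{(q)}(1)-\frac Mm\Big).
\end{split}
\]
Choose $m>M/\hV(1)$ and let $q\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The following identity uses nothing about $T$ except that it is a finite stopping time.

\begin{lemma}\label{identity}
For every $q>0$,
\begin{equation}\label{key}
\frac{\P_z(T>\eq)}{\hk(q,0)}=\hV^{(q)}(1)\,\E_z\left[\sum_{k=0}^{\nu-1}e^{-q\tau_k}\right]-\E_z\Big[e^{-qT}\,\hV^{(q)}(D)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Since $T<\tau_\nu$, and since $k<\nu$ if and only if $\tau_k\le T$,
\[
\begin{split}
\P_z(T>\eq)&=\P_z(\eq<\tau_\nu)-\P_z(T\le\eq<\tau_\nu)\\
&=\sum_{k\ge0}\P_z\big(\tau_k\le T,\ \tau_k\le\eq<\tau_{k+1}\big)-\P_z(T\le\eq<\tau_\nu).
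\end{split}
\]
In the $k$-th term of the sum, the event $\{\tau_k\le T\}$ belongs to $\F_{\tau_k}$, and we apply Lemma \ref{markov} with $(S,X,S')=(\tau_k,1,\tau_{k+1})$. In the last term, $D$ is $\F_T$-measurable and $\tau_\nu$ is the first time after $T$ at which $\oK$ passes below $\oK_{\tau_{\nu-1}}-1=\oK_T-D$. We therefore apply Lemma \ref{markov} with $(S,X,S')=(T,D,\tau_\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q\downarrow0$ in \eqref{key}. By \eqref{mono} and monotone convergence, the two terms on the right increase to $\hV(1)\E_z[\nu]$ and $\E_z[\hV(D)]$, respectively. The first limit is finite by Proposition \ref{abs}. So is the second, because the left-hand side of \eqref{key} is non-negative. Therefore
\[
\lim_{q\downarrow0}\frac{\P_z(T>\eq)}{\hk(q,0)}=c(z)\hV(1),
\]
and $c(z)>0$ by Proposition \ref{nonabs}. On the other hand, \eqref{WH}, \eqref{mono} and the continuity of $\hV$ at $1$ give $\P^{(e)}_1(I_{\eq}>0)\sim\hk(q,0)\hV(1)$. Consequently, as $q\downarrow0$,
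\[
\P_z(T>\eq)\sim c(z)\,\P^{(e)}_1(I_{\eq}>0)\sim c(z)\hV(1)\,\Gamma(\rho)\,q^{1-\rho}\ell(1/q),
\]
where the last step follows from \eqref{spitzer} and \eqref{tauber}. The function $t\mapsto\P_z(T>t)=\P_z(Z_t>0)$ is non-increasing, so the converse implication in \eqref{tauber} yields
\[
\P_z(Z_t>0)\sim c(z)\hV(1)\,t^{\rho-1}\ell(t)\sim c(z)\,\P^{(e)}_1(I_t>0),\qquad\text{as }t\to\infty.\qedhere
\]
\end{proof}

\end{document}
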